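\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem*{nota}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\Hi}{\mathcal H}
\newcommand{\Pb}{\mathcal P^\natural(G)}
\newcommand{\Pun}{\mathcal P_1^\natural(G)}
\newcommand{\pp}{\varphi}
\newcommand{\cov}{\mathrm{cov}_{\mathrm R}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\ee}{\mathbf e}
\newcommand{\one}{\mathbf 1}

\title[The exact range of the Bochner theorem for inductive limits]
{The exact range of the Bochner theorem for inductive limits of Gelfand pairs}
\author{Claude}
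\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We remove the separability assumption from Rabaoui's Bochner type theorem for
Olshanski spherical pairs, and we determine how far the theorem extends. Let $G$ be
the inductive limit of a directed family of locally compact groups and let $K$ be any
subgroup. Suppose that the family is countable or, more generally, that its
cardinality is smaller than the least number $\cov$ of null sets which can cover a
Radon probability space. Then every $K$-biinvariant continuous function of positive
type is an integral of extremal ones. The pair $(G,K)$ is spherical exactly when the
measure can always be chosen to satisfy a Parseval identity, and this identity
determines it. For sequences of Gelfand pairs, uniqueness holds without any condition.
The bound $\cov$ is optimal, even for Gelfand pairs of compact Lie groups.
\end{abstract}

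\maketitle

\section{Introduction}

A theorem of Bochner type recovers every function of positive type from the extremal
ones, which correspond to irreducible representations. For a Gelfand pair this is the
Bochner--Godement theorem. When the group is not locally compact, such a decomposition
need not exist.

For inductive limits of locally compact groups, the known results are proved under
countability assumptions. Characters were decomposed by E.~Thoma for countable discrete
groups \cite{Tho} and by D.~Voiculescu for $U(\infty)$ \cite{Voi}; see also
G.~Olshanski \cite[\S9]{Ol2}. Olshanski showed that the limit $(G,K)$ of an increasing
sequence of Gelfand pairs $(G(n),K(n))$ is spherical \cite{Ol1}. M.~Rabaoui then proved
that, if all the $G(n)$ are separable, every element of the cone $\Pb$ of
$K$-biinvariant continuous functions of positive type can be written in a unique way as
\begin{equation}\label{point}
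\pp(g)=\int_\Omega\omega(g)\,\mu(d\omega),
\end{equation}
where $\Omega$ is the set of normalized extremal functions \cite[Theorem 7]{Rab}.
K.-H.~Neeb obtained direct integral decompositions of separable representations, again
for sequences of separable groups \cite[Theorem 7.3]{Neeb}. Nonseparable results are
available for compact convex sets, by E.~Bishop and K.~de Leeuw \cite{BdL}, and for
closed faces of the state space of a $C^*$-algebra, by C.~Batty \cite{Ba1}. They do not
apply directly, because continuity on the groups $G(n)$ is not a closed condition.

In this paper $G$ is the limit of a directed family $(G(i))_{i\in I}$ of arbitrary
locally compact groups, and $K$ is an arbitrary subgroup. We prove the following.

\begin{itemize}
\item Rabaoui's theorem holds for every sequence of Gelfand pairs, separable or not
(Corollary \ref{olsh}). The measure is defined on the $\sigma$-algebra generated by the
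maps $\omega\mapsto\int\omega\,da$, where $a$ is a bounded measure on some $G(n)$, and
\eqref{point} is understood in the corresponding weak sense. In general it cannot be
taken to be a Radon measure (Proposition \ref{noradon}).

\item The Gelfand property and the compactness of the $K(n)$ are not needed. For
countable $I$ a representing measure always exists. If $K$ is covered by countably many
compact subsets of the $G(i)$, uniqueness holds \emph{if and only if} $(G,K)$ is
spherical. For any other spherical pair, a Parseval identity singles out exactly one
representing measure (Theorem \ref{main}).

\item These last statements remain true whenever $|I|<\cov$, where $\cov$ is the least
number of null sets that can cover a Radon probability space. On the other hand, there
is a limit of $\cov$ Gelfand pairs of compact Lie groups for which $\Omega=\{1\}$,
although $\Pb$ contains nonconstant functions (Theorem \ref{sharp}). In particular, the
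existence part of the Bochner theorem for limits of $\aleph_1$ Gelfand pairs is
independent of ZFC.
\end{itemize}

Section 2 embeds the normalized elements of $\Pb$ in a compact set of states on a
measure algebra, which takes the place of Rabaoui's cone of subprojective systems, and
collects some facts on maximal measures. In Section 3 we show that every set of positive
measure meets a \emph{closed} face consisting only of continuous functions, and we
derive the Bochner theorem from this. Section 4 contains the counterexamples, and
Section 5 some remarks and questions.

\section{Definitions and results on functions of positive type and maximal measures}

Let $I$ be a directed set and $(G(i))_{i\in I}$ a family of locally compact Hausdorff
groups such that, for $i\le j$, $G(i)$ is a subgroup of $G(j)$ with continuous
inclusion. Put $G=\bigcup_iG(i)$, and let $K$ be a subgroup of $G$. A function on $G$,
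or a unitary representation of $G$, is called \emph{continuous} if it is continuous on
each $G(i)$. This is continuity for the inductive limit topology, which we do not
require to be a group topology.

Let $\Pun=\{\pp\in\Pb\mid\pp(e)=1\}$ and let $\Omega$ be the set of its extremal points.
The G.N.S.\ construction attaches to $\pp\in\Pb$ a continuous unitary representation
$(\pi^\pp,\Hi^\pp)$ with a $K$-invariant cyclic vector $\xi^\pp$. As usual, an element
$\pp$ of $\Pun$ lies in $\Omega$ if and only if $\pi^\pp$ is irreducible.

In any unitary representation $(\pi,\Hi)$ of $G$, continuous or not, we write $\Hi_K$
for the space of $K$-invariant vectors and $P$ for the orthogonal projection onto it. We
recall the Alaoglu--Birkhoff theorem, which is valid for any group of unitary operators:
$Pv$ is the element of least norm in the closed convex hull of $\pi(K)v$.

Let $M(G(i))$ be the unital Banach $*$-algebra of bounded complex Radon measures on
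$G(i)$. It contains $L^1(G(i))$, and it embeds isometrically in $M(G(j))$ for $i\le j$.
Put
\[
\M=\bigcup_{i\in I}M(G(i)).
\]
We write convolution as a product and identify $g\in G$ with $\delta_g$. Thus $\co K$ is
the set of finitely supported probability measures on $K$. For $\pp\in\Pb$, a continuous
representation $\pi$ and $a\in\M$, put $\pp(a)=\int\pp\,da$ and $\pi(a)=\int\pi\,da$.

\begin{defi}
The pair $(G,K)$ is \emph{spherical} if $\dim\Hi_K\le1$ for all irreducible continuous
unitary representations of $G$. It is a \emph{limit of Gelfand pairs} if $K$ is the
union of an increasing family of compact subgroups $K(i)\subset G(i)$ such that each
$(G(i),K(i))$ is a Gelfand pair. An \emph{Olshanski spherical pair} is such a limit with
$I=\mathbb N$.
\end{defi}

Olshanski's argument applies to any directed set.

\begin{pro}\label{gelf}
{\rm(i)} If $\pi$ is continuous and irreducible and the operators $P\pi(a)P$, $a\in\M$,
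commute, then $\dim\Hi_K\le1$.

{\rm(ii)} Every limit of Gelfand pairs is spherical.
\end{pro}

\begin{proof}
(i) The algebra $\pi(\M)$ is strongly dense in $\mathcal L(\Hi)$, so
$P\mathcal L(\Hi)P=\mathcal L(\Hi_K)$ is commutative.

(ii) The projections $P_i$ onto $\Hi_{K(i)}$ decrease strongly to $P$. For $a,b\in\M$
and large $i$, the operators $P_i\pi(a)P_i$ and $P_i\pi(b)P_i$ commute by the Gelfand
property. These nets are bounded, so their strong limits commute, and (i) applies.
\end{proof}

Let $X$ be the set of linear forms $x$ on $\M$ such that $x(a^*a)\ge0$ for all $a\in\M$
and $x(k)=1$ for all $k\in K$. A positive form on $M(G(i))$ attains its norm at the
unit. Hence
\[
|x(a)|\le\|a\|,\qquad x(b^*a^*ab)\le\|a\|^2x(b^*b)\qquad(a,b\in\M).
\]
It follows that $X$ is convex and compact for pointwise convergence on $\M$. Moreover
each $x\in X$ has a G.N.S.\ representation $\pi^x$ of $\M$, with
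$\|\pi^x(a)\|\le\|a\|$ and with a $K$-invariant cyclic unit vector $\xi^x$. We regard
$\Pun$ as a subset of $X$; on this subset the two G.N.S.\ constructions agree. By
Raikov's theorem \cite[13.5.2]{Dix}, weak-$*$ convergence and uniform convergence on
compact sets coincide for normalized continuous functions of positive type on $G(i)$. So
$X$ induces on $\Pun$, and on $\Omega$, the topology of uniform convergence on the
compact subsets of each $G(i)$.

For $a\in\M$ we define two continuous affine functions on $X$:
\[
\hat a(x)=x(a),\qquad
d_a(x)=x\big((e-a)^*(e-a)\big)=\|\xi^x-\pi^x(a)\xi^x\|^2 .
\]
Note that
\begin{equation}\label{cs}
|x(a)-x(af)|\le\|a\|\,d_f(x)^{1/2}\qquad(a,f\in\M).
\end{equation}

\begin{lem}\label{cont}
An element $x$ of $X$ belongs to $\Pun$ if and only if
$\inf\{d_f(x)\mid f\in L^1(G(i))\}=0$ for every $i\in I$.
\end{lem}

\begin{proof}
An approximate identity of $L^1(G(i))$ shows that the condition is necessary. Suppose
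that it holds, and put $\pp(g)=x(g)$. This function is of positive type and
$K$-biinvariant, and $\pp(e)=1$. For $f\in L^1(G(i))$ the map $g\mapsto gf$ from $G(i)$
to $L^1(G(i))$ is bounded and norm continuous, and $af=\int gf\,a(dg)$ as a Bochner
integral for $a\in M(G(i))$. Hence $\pp_f(g)=x(gf)$ is continuous on $G(i)$, and
$x(af)=\int\pp_f\,da$. Now let $d_f(x)\to0$. By \eqref{cs}, $\pp_f\to\pp$ uniformly on
$G(i)$ and $x(af)\to x(a)$. So $\pp$ is continuous and $x(a)=\int\pp\,da$.
\end{proof}

By the Stone--Weierstrass theorem, the functions $\hat a$ generate the Baire
$\sigma$-algebra of $X$. Let $\Sigma$ be its trace on $\Omega$, that is, the
$\sigma$-algebra generated by the maps $\omega\mapsto\omega(a)$, $a\in\M$.

\begin{defi}
A bounded positive measure $\mu$ on $(\Omega,\Sigma)$ \emph{represents} $\pp\in\Pb$ if
\begin{equation}\label{rep}
\pp(a)=\int_\Omega\omega(a)\,\mu(d\omega)\qquad(a\in\M).
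\end{equation}
It is a \emph{Parseval measure} for $\pp$ if, in addition,
\begin{equation}\label{pars}
\|P\pi^\pp(a)\xi^\pp\|^2=\int_\Omega|\omega(a)|^2\,\mu(d\omega)\qquad(a\in\M).
\end{equation}
\end{defi}

\begin{nota}
Formula \eqref{rep} contains \eqref{point}, and the two are equivalent in the usual
situations. If the $G(i)$ are metrizable, every $a\in\M$ is the narrow limit of a bounded
sequence of finitely supported measures. Then $\Sigma$ is generated by the maps
$\omega\mapsto\omega(g)$, and \eqref{point} implies \eqref{rep} by dominated convergence.
If $\mu$ is a Radon measure on $\Omega$, the same implication follows from Fubini's
theorem, since $\omega(g)$ is jointly continuous on $\Omega\times G(i)$. Finally, if $I$
is countable and the $G(i)$ are second countable, then $\Omega$ is second countable and
$\Sigma$ is its Borel $\sigma$-algebra.
\end{nota}

For a real continuous function $h$ on $X$, let $h^+$ be the infimum of its continuous
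affine majorants. It is concave and upper semicontinuous. We need the following two
results, which hold in every nonempty compact convex subset of a locally convex
Hausdorff space.

\begin{teo}[{see \cite[Section 4]{Phe} and \cite[Theorem I.5.3]{Alf}}]\label{choq}
{\rm(i) (Choquet, Bishop--de Leeuw)} Every point is the barycentre of a Radon
probability measure $\nu$ such that $\int h^+d\nu=\int h\,d\nu$ for all real continuous
$h$. Such a measure is called maximal.

{\rm(ii) (Bauer)} Every upper semicontinuous convex function attains its maximum at an
extremal point.
\end{teo}

We also use the fact that, for a Radon measure, the integral commutes with the infimum of
any downward directed family of nonnegative continuous functions. For $x\in X$ put
\[
F(x)=\{y\in X\mid x=ty+(1-t)z\ \text{for some }z\in X,\ 0<t\le1\}.
\]
A set $C\subset X$ is \emph{extremal} if $F(x)\subset C$ for all $x\in C$. Intersections
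of extremal sets are extremal. A \emph{face} is a convex extremal set. The next three
lemmas belong to general Choquet theory; regularity with respect to compact extremal sets
comes from the work of S.~Teleman and C.~Batty on maximal measures (cf.\ \cite{Ba2}). We
include the short proofs.

\begin{lem}\label{const}
Let $\nu$ be maximal and let $D\subset\M$ be countable. There is a Baire set $S_D$ with
$\nu(S_D)=1$ such that $y(a)=x(a)$ whenever $x\in S_D$, $y\in F(x)$ and $a\in D$.
\end{lem}

\begin{proof}
We may assume that $D=\{a_1,a_2,\dots\}$ with $\|a_n\|\le1$. Put
$h=\sum_n2^{-n}|\hat a_n|^2$. The minima of finitely many continuous affine majorants of
$h$ form a downward directed family with infimum $h^+$. So there is a sequence $(h_m)$ of
such minima with $\int h_m\,d\nu\to\int h\,d\nu$. The Baire set $S_D=\{\inf_mh_m=h\}$ has
measure one, and $h^+=h$ on it. If $x=ty+(1-t)z\in S_D$ with $0<t<1$, the concavity of
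$h^+$ gives
\[
t(1-t)\sum_n2^{-n}|y(a_n)-z(a_n)|^2=th(y)+(1-t)h(z)-h(x)\le h^+(x)-h(x)=0 .
\]
Hence $y(a_n)=z(a_n)=x(a_n)$ for all $n$.
\end{proof}

\begin{lem}\label{reg}
Let $\nu$ be maximal, $B$ a Baire set and $\varepsilon>0$. There is a compact extremal
set $C\subset B$ with $\nu(B\setminus C)\le\varepsilon$.
\end{lem}

\begin{proof}
There is a countable $D\subset\M$ such that membership of $x$ in $B$ depends only on the
restriction of $x$ to $D$. Choose a compact Baire set $B_1\subset B\cap S_D$ with
$\nu(B\setminus B_1)\le\varepsilon/2$. By Lemma \ref{const}, $F(x)\subset B$ for all
$x\in B_1$. Repeating this step, we obtain compact Baire sets
$B_1\supset B_2\supset\cdots$ with
$\nu(B_n\setminus B_{n+1})\le2^{-n-1}\varepsilon$ and $F(x)\subset B_n$ for all
$x\in B_{n+1}$. Take $C=\bigcap_nB_n$.
\end{proof}

\begin{lem}\label{face}
Every point of a compact extremal set $C$ lies in a closed face of $X$ contained in $C$.
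\end{lem}

\begin{proof}
By Zorn's lemma the point lies in a maximal convex subset $Y$ of $C$. The closure of $Y$
is convex and contained in $C$, so $Y$ is closed. The set $Y'=\bigcup_{x\in Y}F(x)$
satisfies $Y\subset Y'\subset C$. It is convex: the coefficient $t$ in the definition of
$F(x)$ can always be decreased, so the same $t$ can be used for any two points of $Y'$.
Hence $Y'=Y$, and $Y$ is a face.
\end{proof}

\section{A Bochner type theorem for inductive limits of locally compact groups}

\begin{defi}
We denote by $\cov$ the least cardinal $\kappa$ such that some compact Hausdorff space,
equipped with a Radon probability measure, is the union of $\kappa$ null sets.
\end{defi}

Countable additivity and the example of $[0,1]$ give
$\aleph_1\le\cov\le2^{\aleph_0}$. In particular, every countable $I$ satisfies
$|I|<\cov$.

Fix $\pp\in\Pun$ and a maximal measure $\nu$ on $X$ with barycentre $\pp$. By Lemma
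\ref{cont} we can choose $f_{i,n}\in L^1(G(i))$ with $d_{f_{i,n}}(\pp)\le2^{-n}$. Put
\[
B_i=\Big\{x\in X\ \Big|\ \sum_{n\ge1}d_{f_{i,n}}(x)<\infty\Big\}\qquad(i\in I).
\]
This is a Baire set, and it is extremal because the $d_f$ are affine and nonnegative.
From $\int d_f\,d\nu=d_f(\pp)$ and from Lemma \ref{cont} we get
\begin{equation}\label{Bi}
\nu(B_i)=1,\qquad\bigcap_{i\in I}B_i\subset\Pun .
\end{equation}
Let $E$ be the union of all closed faces of $X$ which are contained in $\Pun$. The
extremal points of such a face are extremal in $X$, so they belong to $\Omega$.

\begin{pro}\label{key}
Suppose that $|I|<\cov$. Then $E$ meets every Borel set of positive $\nu$-measure, and
$\Omega$ meets every Baire set of positive $\nu$-measure.
\end{pro}

\begin{proof}
By Lemma \ref{reg} there are compact extremal sets $C_{i,n}\subset B_i$ such that
$N_i=X\setminus\bigcup_nC_{i,n}$ is null. Let $S\subset X$ be compact with $\nu(S)>0$.
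The normalized restriction of $\nu$ to $S$ is a Radon probability measure, so the sets
$N_i$, $i\in I$, do not cover $S$. Hence there are $x\in S$ and integers $n(i)$ such that
\[
x\in C:=\bigcap_{i\in I}C_{i,n(i)} .
\]
The set $C$ is compact and extremal, and $C\subset\Pun$ by \eqref{Bi}. Lemma \ref{face}
gives $x\in E$. The first assertion follows by inner regularity.

If $B$ is a Baire set of positive measure, Lemma \ref{reg} allows us to take $S$ extremal
and contained in $B$. Then $C\cap S$ is nonempty, compact and extremal, so it contains a
nonempty closed face. Any extremal point of this face lies in $\Omega\cap B$.
\end{proof}

If $|I|<\cov$, two Baire sets with the same trace on $\Omega$ therefore differ by a null
set. So the formula
\begin{equation}\label{mu}
\mu(B\cap\Omega)=\nu(B)\qquad(B\subset X\text{ a Baire set})
\end{equation}
defines a probability measure on $\Sigma$, and $\int_\Omega u\,d\mu=\int_Xu\,d\nu$ for
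every bounded Baire function $u$. Taking $u=\hat a$, we see that $\mu$ represents $\pp$.

Next we prove the Parseval identity. For $a\in\M$ and $x\in X$ put
\[
q_a(x)=\|P\pi^x(a)\xi^x\|^2 .
\]
Since $\xi^x$ is a $K$-invariant unit vector, $q_a\ge|\hat a|^2$ on $X$. If $(G,K)$ is
spherical, then $q_a=|\hat a|^2$ on $\Omega$.

\begin{lem}\label{qa}
The function $q_a$ is upper semicontinuous and affine, and $\int_Xq_a\,d\nu=q_a(\pp)$.
\end{lem}

\begin{proof}
For $c\in\co K$ put $l_c(x)=x(a^*c^*ca)$. Let $\pi$ be any unital $*$-representation of
$\M$ and $\xi$ a vector such that $x=\langle\pi(\cdot)\xi,\xi\rangle$. The
Alaoglu--Birkhoff theorem gives
\[
\|P\pi(a)\xi\|^2=\inf_{c\in\co K}l_c(x).
\]
Thus $q_a=\inf_cl_c$ is upper semicontinuous. For $x=ty+(1-t)z$, the same formula applied
to $\pi^y\oplus\pi^z$ and $\xi=\sqrt t\,\xi^y\oplus\sqrt{1-t}\,\xi^z$ shows that $q_a$ is
affine.

Clearly $\int q_a\,d\nu\le\inf_cl_c(\pp)=q_a(\pp)$. Conversely, let
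$c_1,\dots,c_r\in\co K$. Divide $X$ into Borel sets $X_j$ such that
$l_{c_j}=\min(l_{c_1},\dots,l_{c_r})$ on $X_j$, and discard the null ones. Let $x_j$ be
the barycentre of the normalized restriction of $\nu$ to $X_j$. Then
$\pp=\sum_j\nu(X_j)x_j$, and
\[
\int\min(l_{c_1},\dots,l_{c_r})\,d\nu=\sum_j\nu(X_j)\,l_{c_j}(x_j)
\ge\sum_j\nu(X_j)\,q_a(x_j)=q_a(\pp).
\]
These minima form a downward directed family with infimum $q_a$. Hence
$\int q_a\,d\nu\ge q_a(\pp)$.
\end{proof}

The next proposition passes from irreducible representations to all cyclic ones without
using a disintegration. For closed faces of state spaces, a result of this kind is due to
Batty \cite{Ba1}.

\begin{pro}\label{parsex}
If $|I|<\cov$ and $(G,K)$ is spherical, then \eqref{mu} defines a Parseval measure for
$\pp$.
\end{pro}

\begin{proof}
Put $h=|\hat a|^2$. Let $l$ be a continuous affine majorant of $h$ on $X$, and let $Y$ be
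a nonempty closed face contained in $\Pun$. The extremal points of $Y$ lie in $\Omega$,
where $q_a=h\le l$. By Bauer's principle applied to $q_a-l$, we have $q_a\le l$ on all of
$Y$. Hence $q_a\le h^+$ on $E$. The Borel set $\{q_a>h^+\}$ does not meet $E$, so it is
null by Proposition \ref{key}. Therefore
\[
\int h\,d\nu\le\int q_a\,d\nu\le\int h^+d\nu=\int h\,d\nu .
\]
By Lemma \ref{qa}, $q_a(\pp)=\int_Xh\,d\nu=\int_\Omega|\omega(a)|^2\mu(d\omega)$.
\end{proof}

We turn to uniqueness. The next two propositions need no assumption on $|I|$. Formula
\eqref{mom} is the counterpart of the formula of Lanford and Ruelle for invariant states
\cite{LR}.

\begin{pro}\label{uniq}
Let $\mu$ be a Parseval measure for $\pp\in\Pb$, and let $(\pi,\Hi,\xi)$ be the G.N.S.\
triplet of $\pp$. There is a unitary operator $W:\Hi_K\to L^2(\Omega,\mu)$ with $W\xi=1$
which transforms $P\pi(b)P$ into multiplication by $\hat b$, for every $b\in\M$. In
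particular,
\begin{equation}\label{mom}
\int_\Omega\omega(a_1)\cdots\omega(a_r)\,\mu(d\omega)
=\langle\pi(a_1)P\pi(a_2)P\cdots P\pi(a_r)\xi,\xi\rangle\qquad(a_1,\dots,a_r\in\M),
\end{equation}
and $\pp$ has no other Parseval measure.
\end{pro}

\begin{proof}
The vectors $P\pi(a)\xi$ are dense in $\Hi_K$. By \eqref{pars}, the formula
$WP\pi(a)\xi=\hat a$ defines a linear isometry, and $W\xi=1$. Fix $a,b\in\M$ and put
$v=P\pi(a)\xi$. Choose $c_n\in\co K$ such that $u_n=c_na$ satisfies $\pi(u_n)\xi\to v$.
For $\omega\in\Omega$ we have $\omega(u_n)=\omega(a)$, and so
\[
|\omega(bu_n)-\omega(b)\omega(a)|^2
\le\|b\|^2\,\|\pi^\omega(u_n)\xi^\omega-\omega(u_n)\xi^\omega\|^2
=\|b\|^2\big(\omega(u_n^*u_n)-|\omega(a)|^2\big).
\]
Integrating, and using \eqref{rep} and \eqref{pars}, we find
\[
\|WP\pi(b)\pi(u_n)\xi-\hat b\,Wv\|^2
\le\|b\|^2\big(\|\pi(u_n)\xi\|^2-\|v\|^2\big)\longrightarrow0 .
\]
Thus $WP\pi(b)v=\hat b\,Wv$, and by density this holds for all $v\in\Hi_K$. Formula
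\eqref{mom} follows by iteration.

The products $\hat a_1\cdots\hat a_r$ span a unital algebra of bounded functions which is
stable under conjugation and generates $\Sigma$. By the monotone class theorem, this
algebra is dense in $L^2(\Omega,\mu)$, and the integrals of its elements determine $\mu$.
So $W$ is onto and $\mu$ is unique.
\end{proof}

\begin{defi}
The subgroup $K$ is \emph{$\sigma$-bounded} if it is contained in a countable union of
sets, each of which is a compact subset of some $G(i)$.
\end{defi}

This holds for every Olshanski spherical pair. It holds for every subgroup $K$ if $I$ is
countable and the $G(i)$ are $\sigma$-compact.

\begin{pro}\label{auto}
If $(G,K)$ is spherical and $K$ is $\sigma$-bounded, then every measure which represents
$\pp\in\Pun$ is a Parseval measure for $\pp$.
\end{pro}

\begin{proof}
Let $K\subset\bigcup_nL_n$ with $L_n$ compact in $G(i_n)$. As $I$ is directed, we may
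assume that the $L_n$ increase. Let $K_n$ be the closed subgroup of $G(i_n)$ generated by
$K\cap L_n$. It lies in a compactly generated open subgroup, so it is $\sigma$-compact.
Hence there is a Radon probability measure $m_n$ with support $K_n$.

Let $\pi$ be a continuous unitary representation. The powers of the positive contraction
$\pi(m_n^*m_n)$ converge strongly to the projection $P_n$ onto its fixed vectors. If $v$
is such a vector, then
\[
\int\|\pi(k)v-\pi(m_n)v\|^2\,m_n(dk)=\|v\|^2-\|\pi(m_n)v\|^2=0,
\]
so $\pi(k)v=v$ for all $k\in K_n$. The converse is clear. Thus $P_n$ projects onto the
vectors fixed by $K\cap L_n$, and $P_n$ decreases to $P$. Consequently
\[
q_a(\psi)=\lim_{n\to\infty}\lim_{r\to\infty}\psi\big(a^*(m_n^*m_n)^ra\big)
\qquad(\psi\in\Pun),
\]
and all the terms are bounded by $\|a\|^2$. If $\mu$ represents $\pp$, dominated
convergence gives $q_a(\pp)=\int_\Omega q_a\,d\mu=\int_\Omega|\hat a|^2d\mu$.
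\end{proof}

We can now state and prove the main theorem.

\begin{teo}\label{main}
Let $G$ be the inductive limit of a directed family $(G(i))_{i\in I}$ of locally compact
groups, where $I$ is countable or, more generally, $|I|<\cov$. Let $K$ be any subgroup
of $G$.
\begin{itemize}
\item[\rm(i)] Every $\pp\in\Pb$ is represented by a bounded positive measure on
$(\Omega,\Sigma)$.
\item[\rm(ii)] The pair $(G,K)$ is spherical if and only if every $\pp\in\Pb$ has a
Parseval measure. This measure is then unique, and it is given by \eqref{mom}.
\item[\rm(iii)] Suppose that $K$ is $\sigma$-bounded. Then $(G,K)$ is spherical if and
only if every $\pp\in\Pb$ has exactly one representing measure.
\item[\rm(iv)] Suppose that $I$ is countable and the $G(i)$ are $\sigma$-compact. Then
every $\pp\in\Pb$ satisfies \eqref{point} for some bounded positive Radon measure on
$\Omega$. This Radon measure is unique for all $\pp$ if and only if $(G,K)$ is spherical.
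\end{itemize}
\end{teo}

\begin{proof}
A representing measure has mass $\pp(e)$, so the case $\pp=0$ is trivial. For existence
and uniqueness we may therefore assume that $\pp(e)=1$.

(i) The measure is given by \eqref{mu}.

(ii) For a spherical pair, existence and uniqueness are Propositions \ref{parsex} and
\ref{uniq}. Conversely, an irreducible continuous representation with a $K$-invariant
unit vector is equivalent to $\pi^\omega$ for some $\omega\in\Omega$. If $\omega$ has a
Parseval measure, the operators $P\pi^\omega(b)P$ commute by Proposition \ref{uniq}, and
Proposition \ref{gelf}(i) applies.

(iii) For a spherical pair, uniqueness follows from (ii) and Proposition \ref{auto}. If
the pair is not spherical, some irreducible continuous representation has two orthonormal
$K$-invariant vectors $\xi,\eta$. Write $\omega_v=\langle\pi(\cdot)v,v\rangle$. Then
\[
\omega_\xi+\omega_\eta=\omega_{(\xi+\eta)/\sqrt2}+\omega_{(\xi-\eta)/\sqrt2}.
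\]
These four functions lie in $\Omega$. They are distinct, because by Schur's lemma two
unit vectors with the same coefficient are proportional. As $\Sigma$ separates points, we
obtain two different finitely supported measures representing the same function.

(iv) The set $\{gf_{i,n}\mid g\in G(i)\}$ is a $\sigma$-compact subset of the metric
space $L^1(G(i))$, so it is separable. Let $D\subset\M$ be a countable set which contains
a dense subset of each of these sets. The Baire set $S=S_D\cap\bigcap_iB_i$ has
$\nu$-measure one. Let $x\in S$ and $y\in F(x)$. Since the $B_i$ are extremal, both $x$
and $y$ lie in $\bigcap_iB_i\subset\Pun$. By \eqref{cs} and Lemma \ref{const},
\[
y(g)=\lim_ny(gf_{i,n})=\lim_nx(gf_{i,n})=x(g)\qquad(g\in G(i)).
\]
Hence $y=x$, which proves that $S\subset\Omega$. So $\nu$ restricts to a Radon measure on
$\Omega$ satisfying \eqref{point}.

Any Radon measure satisfying \eqref{point} satisfies \eqref{rep}. It is determined by its
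restriction to $\Sigma$, because $\Sigma$ contains a base of the topology of $\Omega$
which is stable under finite unions. Since $K$ is $\sigma$-bounded here, (iii) gives
uniqueness for spherical pairs. The finitely supported measures above give the converse.
\end{proof}

With Proposition \ref{gelf}(ii), we obtain Rabaoui's theorem without separability.

\begin{cor}\label{olsh}
Let $(G,K)$ be any Olshanski spherical pair. Every $\pp\in\Pb$ is represented by one and
only one bounded positive measure on $(\Omega,\Sigma)$.
\end{cor}

\section{Optimality of the hypotheses}

We show that none of the three size conditions in Theorem \ref{main} can be omitted, and
that the bound on $|I|$ is exact. All the examples are limits of Gelfand pairs. They use
the standard fact that $(V\rtimes L,L)$ is a Gelfand pair when $V$ is locally compact
abelian and $L$ is compact.

The first example shows that Corollary \ref{olsh} cannot be stated with Radon measures.
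A related phenomenon for states of nonseparable $C^*$-algebras was found by J.~L.~Taylor
(see the introduction of \cite{Hen}).

\begin{pro}\label{noradon}
There are an Olshanski spherical pair, with all $G(n)$ discrete, and a function
$\pp\in\Pun$ such that no Radon measure on $\Omega$ satisfies \eqref{point}.
\end{pro}

\begin{proof}
Let $Y=\{\pm1\}^{\mathbb N}$ with its Haar measure, and let $K(n)=\{\pm1\}^n\subset Y$.
Let $V$ be the discrete multiplicative group of all Borel functions
$v:[0,1]\times Y\to\{\pm1\}$. The group $K(n)$ acts on $V$ by translation of the second
variable. Put $G(n)=V\rtimes K(n)$ and
\[
\omega_t(vk)=\int_Yv(t,y)\,dy\quad(0\le t\le1),\qquad\pp=\int_0^1\omega_t\,dt .
\]
Let $v$ act on $L^2(Y)$ as multiplication by $v(t,\cdot)$, and let $K$ act by
translations. Then $\omega_t$ is the coefficient of the constant function $1$. An
operator in the commutant is multiplication by a $K$-invariant function, which is
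constant by the zero--one law. So $\omega_t\in\Omega$. The image $\mu$ of Lebesgue
measure under $t\mapsto\omega_t$ represents $\pp$, and by Corollary \ref{olsh} it is the
only measure on $\Sigma$ which does.

It suffices to show that every $\omega\in\Omega$ has a neighbourhood $O\in\Sigma$ with
$\mu(O)=0$. Indeed, a Radon measure satisfying \eqref{point} would extend $\mu$, and it
would then vanish on all compact sets.

Suppose that $T_O=\{t\mid\omega_t\in O\}$ has positive measure for every neighbourhood
$O\in\Sigma$ of $\omega$. Then there is $t_0\in[0,1]$ such that every $T_O$ meets every
neighbourhood of $t_0$ in a set of positive measure. Otherwise we could cover $[0,1]$ by
finitely many open sets, in each of which some $T_O$ is null, and intersect the
corresponding $O$. Define $v\in V$ by $v(t_0,y)=1$ and
\[
v(t,y)=y_{n(t)},\qquad n(t)=\big\lceil|t-t_0|^{-1}\big\rceil\qquad(t\ne t_0).
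\]
Let $k\in K$. For $t\ne t_0$ we have $\omega_t(v)=0$ and $\omega_t(v^{-1}kv)=k_{n(t)}$,
and $k_{n(t)}=1$ when $t$ is close to $t_0$. By the choice of $t_0$, it follows that
$\omega(v)=0$ and $\omega(v^{-1}kv)=1$. Thus $\pi^\omega(v)\xi^\omega$ is a $K$-invariant
unit vector orthogonal to $\xi^\omega$. This contradicts Proposition \ref{gelf}(ii).
\end{proof}

The second example shows that the Parseval identity is needed for uniqueness when $K$ is
not $\sigma$-bounded.

\begin{pro}\label{nouniq}
There is a limit of $\aleph_1$ finite Gelfand pairs for which some $\pp\in\Pun$ has two
representing measures. The same holds for a spherical pair consisting of one discrete
group and a subgroup of cardinality $\aleph_1$.
\end{pro}

\begin{proof}
Let $|J|=\aleph_1$ and $A=\bigoplus_J\Z/2\Z$. Put
$G=(A\times A)\rtimes\langle s\rangle$, where $s$ exchanges the two factors, and
$K=A\times\{0\}$. The diagonal of $A\times A$ and $s$ generate an abelian normal subgroup
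$V$, and $G=V\rtimes K$. Replacing $J$ by its finite subsets, we see that $(G,K)$ is a
limit of $\aleph_1$ finite Gelfand pairs. We may also regard $G$ as a single discrete
group. This changes neither $\Omega$, nor $\Sigma$, nor the representing measures.

Let $\pp$ be the indicator function of $A\times A$. If $\chi$ is the character of $G$
with kernel $A\times A$, then $\frac12(\delta_1+\delta_\chi)$ represents $\pp$. For
$j\in J$, let $(x,y)\in A\times A$ act on $\C^2$ by
$\operatorname{diag}((-1)^{y_j},(-1)^{x_j})$, and let $s$ exchange the coordinates. This
representation is irreducible, and the first basis vector is $K$-invariant. Its
coefficient $\omega_j\in\Omega$ equals $(-1)^{y_j}$ at $(x,y)$ and vanishes outside
$A\times A$. For each $g$ we have $\omega_j(g)=\pp(g)$ for all but finitely many $j$.

Give the countable subsets of $J$ measure $0$ and their complements measure $1$. The map
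$j\mapsto\omega_j$ is measurable, and the image measure represents $\pp$. It takes only
the values $0$ and $1$, so it differs from $\frac12(\delta_1+\delta_\chi)$.
\end{proof}

The last example concerns existence. Abelian topological groups with nontrivial functions
of positive type and no nontrivial character are well known (see for instance
\cite{Ste}). Here we need a limit of compact groups, with exactly $\cov$ terms. The use
of divisibility by powers of $2$ and $3$ is borrowed from the usual proof of Specker's
theorem on homomorphisms $\Z^{\mathbb N}\to\Z$ \cite{Spe}.

\begin{teo}\label{sharp}
There is a limit $(G,K)$ of Gelfand pairs $(G(i),K(i))_{i\in I}$, with $|I|=\cov$, each
$G(i)$ a compact Lie group and $K(i)=K\cap G(i)$, such that $\Omega=\{1\}$ while $\Pun$
contains a nonconstant function. This function has no representing measure.
\end{teo}

\begin{proof}
(a) \emph{The pair.} Put $\kappa=\cov$. Let $Z$ be a compact space with a Radon
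probability measure $\lambda$, covered by null sets $N_\alpha$, $\alpha<\kappa$. Choose
open sets $U_{\alpha,1}\supset U_{\alpha,2}\supset\dots\supset N_\alpha$ with
$\lambda(U_{\alpha,n})\le2^{-n}$, and let $\mathfrak B$ be the algebra of sets which they
generate. Functions on $Z$ will be identified when they agree almost everywhere.

The function $n_\alpha=\sum_n\one_{U_{\alpha,n}}$ is finite almost everywhere. For
$n\ge0$ choose an integer $b_n$ with $2^n\mid b_n$ and $3^n\mid1-b_n$, and put
$u_\alpha(z)=b_{n_\alpha(z)}$. Then
\begin{equation}\label{div}
2^n\mid u_\alpha\quad\text{and}\quad3^n\mid1-u_\alpha
\quad\text{almost everywhere on }U_{\alpha,n}.
\end{equation}
Let $R$ be the ring of integer valued functions generated by the $u_\alpha$ and the
$\one_B$, $B\in\mathfrak B$. It has at most $\kappa$ elements. Write
$\ee(t)=\exp(2\pi\sqrt{-1}\,t)$. Let $V$ be the multiplicative group generated by the
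functions $\ee(tu)$ with $t\in\R$ and $u\in R$, equipped with the metric of
$L^1(\lambda)$. The multiplicative group
\[
K=\{2\cdot\one_B-1\mid B\in\mathfrak B\}\subset R
\]
is locally finite. It acts on $V$ by the isometric automorphisms $v\mapsto v^k$, where
the power is taken pointwise. Put $G=V\rtimes K$.

Let $I$ be the set of pairs $i=(F,L)$, where $L$ is a finite subgroup of $K$ and $F$ is a
finite subset of $R$ with $LF=F$. It is directed by inclusion, and $|I|\le\kappa$. The
image $V(F)$ of the continuous homomorphism
\[
(\R/\Z)^F\to V,\qquad(t_u)_{u\in F}\mapsto\prod_{u\in F}\ee(t_uu),
\]
is a torus, and it is stable under $L$. Put $G(i)=V(F)\rtimes L$ and $K(i)=L$. These are
Gelfand pairs of compact Lie groups, and their limit is $(G,K)$.

The function $v\mapsto\int\operatorname{Re}v\,d\lambda$ is continuous, $K$-invariant and
of positive type on $V$. Hence $\pp(vk)=\int\operatorname{Re}v\,d\lambda$ defines an
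element of $\Pun$. It takes the value $-1$ at the constant function $\ee(1/2)$, so it is
not constant.

(b) \emph{An estimate.} Let $\omega\in\Omega$, and put
$\ell(g)=\|\pi^\omega(g)\xi^\omega-\xi^\omega\|$. The function $\ell$ is continuous,
subadditive and $K$-biinvariant. For $u\in R$ and an integer $m\ge1$ put
\[
\varepsilon(u,m)=2\sup_{|t|\le1/m}\ell(\ee(tu)).
\]
By continuity, $\varepsilon(u,m)\to0$ as $m\to\infty$. Let $B\in\mathfrak B$ and
$k=2\cdot\one_B-1$. Then $\ee(tu\one_B)=\ee(tu/2)\,\ee(tu/2)^k$, so
\[
\ell(\ee(tu\one_B))\le2\,\ell(\ee(tu/2)).
\]
If $m$ divides $u$ almost everywhere on $B$, the left side has period $1/m$ in $t$. It is
then at most $\varepsilon(u,m)$ for \emph{all} real $t$. For arbitrary $u\in R$, write
$u=uu_\alpha+u(1-u_\alpha)$ and apply this to both terms. By \eqref{div} we obtain
\begin{equation}\label{est}
\ell(\ee(tu\one_B))\le\varepsilon(uu_\alpha,2^n)+\varepsilon(u(1-u_\alpha),3^n)
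\qquad(t\in\R,\ B\in\mathfrak B,\ B\subset U_{\alpha,n}).
\end{equation}

(c) \emph{Triviality of $\omega$.} Fix $u\in R$ and an integer $p\ge1$. For each $\alpha$
choose $n$ so that the right side of \eqref{est} is at most $1/(2p)$, and put
$U_\alpha=U_{\alpha,n}$. Let $H_\alpha$ be the group of all $\ee(us/p)$, where $s$ is an
integer linear combination of functions $\one_B$ with $B\in\mathfrak B$ and
$B\subset U_\alpha$. It is a $K$-stable subgroup of $V$, hence a normal subgroup of $G$.
We have
\[
\ee(us/p)=\prod_{j=0}^{p-1}\ee\big(\tfrac jp\,u\one_{B_j}\big),\qquad
B_j=U_\alpha\cap\{s\equiv j\bmod p\}\in\mathfrak B .
\]
Therefore $\ell\le1/2$ on $H_\alpha$, and the closed convex hull of
$\pi^\omega(H_\alpha)\xi^\omega$ does not contain $0$. By the Alaoglu--Birkhoff theorem
there is a nonzero $H_\alpha$-invariant vector. Since $H_\alpha$ is normal and
$\pi^\omega$ is irreducible, $\pi^\omega$ is trivial on $H_\alpha$.

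The open sets $U_\alpha\supset N_\alpha$ cover $Z$, so finitely many of them do. Hence
$Z$ is a finite disjoint union of sets of $\mathfrak B$, each contained in some
$U_\alpha$, and $\ee(u/p)$ is a product of elements of the groups $H_\alpha$. Thus
$\pi^\omega(\ee(u/p))$ is the identity. As $p$ is arbitrary, $\pi^\omega(\ee(tu))$ is the
identity for all rational $t$, and by continuity for all real $t$. So $\pi^\omega$ is
trivial on $V$, and $\omega=1$.

We conclude that $\Omega=\{1\}$ and that $\pp$ has no representing measure. By Theorem
\ref{main}(i), this forces $|I|=\kappa$.
\end{proof}

\begin{cor}\label{range}
For an infinite cardinal $\kappa$, the following are equivalent.
\begin{itemize}
\item[\rm(a)] $\kappa<\cov$.
\item[\rm(b)] For every inductive limit $G$ of at most $\kappa$ locally compact groups
and every subgroup $K$, each $\pp\in\Pb$ has a representing measure.
\item[\rm(c)] For every limit $(G,K)$ of at most $\kappa$ Gelfand pairs of compact Lie
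groups, each $\pp\in\Pb$ has a representing measure.
\end{itemize}
These statements are true for $\kappa=\aleph_0$ and false for $\kappa=2^{\aleph_0}$. For
$\kappa=\aleph_1$ they are independent of ZFC, provided that ZFC is consistent.
\end{cor}

\begin{proof}
The equivalence follows from Theorems \ref{main} and \ref{sharp}, and we have seen that
$\aleph_1\le\cov\le2^{\aleph_0}$. The continuum hypothesis gives $\cov=\aleph_1$.
Martin's axiom, which is consistent with $2^{\aleph_0}>\aleph_1$, gives
$\cov=2^{\aleph_0}$ by the following classical argument. The compact sets of positive
measure, ordered by inclusion, satisfy the countable chain condition, and those which
avoid a given null set are dense. Given fewer than $2^{\aleph_0}$ null sets, some filter
meets all the corresponding dense sets. By compactness its members have a common point,
and this point lies in none of the null sets.
\end{proof}

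\section{Remarks and open questions}

(1) For nonmetrizable groups, one cannot work with point evaluations alone, even for a
single compact Gelfand pair. In the proof of Proposition \ref{nouniq}, replace $A$ by the
compact group $(\Z/2\Z)^J$ with $|J|>2^{\aleph_0}$. Every countable subset of $A$ lies in
the kernel of a character $y\mapsto(-1)^{y_j+y_{j'}}$ with $j\ne j'$. Hence, on any
countable subset of $G$, the function $\pp$ agrees with some element of $\Omega$. The
Dirac mass at $\pp$ therefore induces a second measure satisfying \eqref{point} on the
$\sigma$-algebra of $\Omega$ generated by the maps $\omega\mapsto\omega(g)$. This is the
reason for using $\Sigma$ and \eqref{rep}.

(2) Local compactness of the $G(i)$ cannot simply be omitted. The classical example is
$\pp(x)=e^{-\|x\|^2}$ on an infinite dimensional real Hilbert space, with $K=\{0\}$.
Along an orthonormal sequence every continuous character tends to $1$, while $\pp$ stays
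equal to $e^{-1}$. So \eqref{point} is impossible.

(3) The family in Theorem \ref{sharp} is not totally ordered, and its groups are in
general neither abelian nor connected. Theorem \ref{main} applies to each of these three
narrower classes when $|I|<\cov$. We do not know whether $\cov$ is the exact bound for
any of them.

\end{document}
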